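# Frictionless Collisions of Relativistic Disks of Dust: Existence, Energy Loss and Non-Uniqueness of the Final State

Claude

*Autonomous unpublished manuscript*

## Abstract

We study head-on collisions of rigidly rotating disks of dust in which every mass element keeps its angular momentum. The differentially rotating end product has so far been computed numerically, for two identical disks. We prove that it exists and is locally unique for any number of weakly relativistic disks with a common rim value of the specific angular momentum. The same holds when a light disk meets a heavy one of arbitrarily large redshift, outside a discrete set of parameters. For two identical disks with small centrifugal parameter $\mu$, the efficiency falls short of that for a rigidly rotating end product by $\frac{3}{325}\mu^3+O(\mu^4)$. We then construct an infinite-dimensional family of other final states, each a disk surrounded by a ring. They obey the same conservation laws but have smaller mass, and their efficiency exceeds the rigid-rotation value. Finally, we show that the limit of $23.8\%$ for a rigidly rotating end product holds for all pairs of unequal disks.

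## 1. Introduction

The energy released when compact bodies merge can be bounded without following the merger in time, by linking an initial and a final equilibrium through conservation laws. Hennig & Neugebauer (2006, hereafter HN) applied this idea to two identical rigidly rotating (RR) disks of dust which form a new RR disk under the influence of friction. They found an efficiency $\eta^{\rm RR}$ of at most $23.8\%$.

Hennig, Neugebauer & Ansorg (2007, hereafter HNA) removed the friction. Baryonic mass and angular momentum are then conserved ring by ring, and the end product is a differentially rotating (DR) disk. HNA solved the resulting free boundary value problem numerically for $\mu\le1.9$ and found $\eta^{\rm F}=\eta^{\rm RR}-\eta^{\rm DR}<1.5\times10^{-4}$. Their analytic solution covers the Newtonian limit, where the rotation is rigid and $\eta^{\rm F}$ does not appear. Existence and uniqueness were inferred from a count of equations. We know of no later work on this problem.

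DR disks with prescribed density or angular velocity were studied by Ansorg & Meinel (2000) and Ansorg (2001). Prescribing the distribution of mass over angular momentum goes back to Mestel (1963), who also noticed that quite different disks can have nearly the same distribution. The implicit function theorem is a familiar tool for rotating stars [see Heilig (1995), Strauss & Wu (2017), Jang & Makino (2019)]. For a cold disk the prescribed distribution brings a special difficulty: rotation and self-gravity can balance for some ring-shaped perturbation, and then the linearized problem is singular.

We will treat four problems:

- a) the maximal efficiency for two *unequal* disks forming an RR disk,
- b) existence and local uniqueness of the DR disk,
- c) its rotation curve and the loss $\eta^{\rm F}$ in closed form, and
- d) the existence of other frictionless final states with higher efficiency.

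Sec. 2 deals with a)–c) and Sec. 3 with d). Two technical steps are carried out in the appendices. For identical disks, our results on b)–d) are unconditional only for small $\mu$. We use units with $G=c=1$, and all angular momenta are parallel.

## 2. Disk collisions

### 2.1 Initial disks: Rigidly rotating disks of dust

The RR disk (Bardeen & Wagoner 1971; Neugebauer & Meinel 1994, 1995) has angular velocity $\Omega$, coordinate radius $\rho_0$ and redshift parameter $V_0$. Its centrifugal parameter $\mu=2\Omega^2\rho_0^2e^{-2V_0}$ ranges from $0$ to $\mu_0=4.62966\ldots$ We put $\gamma=1-e^{V_0}=\mu/2-\mu^2/8+\ldots$ and take three properties from the exact solution.

**(R1)** Let $\hat\mu=\mu(1-\rho^2/\rho_0^2)$, and let $b_0(\mu)$ be the imaginary part of the central Ernst potential. A particle at radius $\rho$ has specific energy $e^{V_0(\hat\mu)}$. The baryonic mass outside $\rho$ is $-(4\Omega)^{-1}\int_0^{\hat\mu}e^{-V_0}b_0'\,d\mu$ (HNA, Appendix).

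The specific energy also equals $e^{V_0}+\Omega j$, where $j$ is the specific angular momentum. Hence $j$ has the rim value $j_m=\gamma/\Omega$, and the mass carrying more than $j$ is

$$\Omega^{-1}F\big(\Omega(j_m-j)\big) \tag{1}$$

with one function $F$ for all RR disks. Here $F'>0$, and $\gamma^{-3/2}F(\gamma)$ is analytic on $[0,1)$. Eq. (55) of HN gives

$$F(\gamma)=\frac{4}{3\pi}\gamma^{3/2}\Big(1+\frac7{20}\gamma+O(\gamma^2)\Big). \tag{2}$$

With $G(\gamma)=\int_0^\gamma F$, the baryonic mass, angular momentum and gravitational mass are

$$M_0=F/\Omega,\qquad J=G/\Omega^2,\qquad M=(1-\gamma)M_0+2\Omega J. \tag{3}$$

**(R2)** In oblate spheroidal coordinates the potentials are smooth up to the disk, its rim and infinity. Rescaled by their leading powers of $\mu$, they depend analytically on $\mu\in[0,\mu_0)$ and reduce to the Maclaurin disk at $\mu=0$. The surface density is $\sqrt{1-\rho^2/\rho_0^2}$ times a positive function (Neugebauer et al. 1996; Petroff & Meinel 2001).

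**(R3)** The ratio $M_0^2/J=F^2/G$ increases strictly with $\gamma$ (HN, Fig. 5).

### 2.2 Formation of rigidly rotating disks

By (R3), $(\sqrt G)'=F/(2\sqrt G)$ increases. So $\sqrt G$ is convex, and $G/\Omega$ is jointly convex in $(\gamma,\Omega)$. For given $M_0$ and $J$, the convex function

$$(1-\gamma)M_0+\Omega J+G(\gamma)/\Omega \tag{4}$$

is stationary exactly when the first two equations of (3) hold. Its minimum is therefore the mass of the RR disk with these $M_0$ and $J$, and is attained only at the parameters of that disk.

Suppose now that two arbitrary RR disks form an RR disk, whose quantities we mark by a tilde. A disk with $(\tilde M_0/2,\tilde J/2)$ exists, because its ratio $M_0^2/J$ is half that of the final disk. Let $M_*$ be its mass. Evaluating (4) for both initial disks at its parameters and adding gives $M_1+M_2\le2M_*$. Hence $1-\tilde M/(M_1+M_2)\le1-\tilde M/(2M_*)$, and the right-hand side is the efficiency computed by HN.

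**Result 1.** *Among all pairs of RR disks that form a given RR disk, the identical pair is the unique most efficient one. The limit of $23.8\%$ therefore holds for all pairs.*

### 2.3 Local conservation equations

Without friction each element keeps its baryonic mass and its $j$. The distributions of mass over $j$ of the initial disks therefore add. We describe a distribution by the scale $j_m$ and the *data* $(\epsilon,h)$,

$$\epsilon=(M_0/j_m)^2,\qquad j=j_m(1-t)\,h(t), \tag{5}$$

where $t^{3/2}$ is the fraction of the mass carrying more than $j$. We require $h\in C^8[0,1]$, $h(0)=1$, $h>0$ and $dj/dt<0$. The Maclaurin disk has $h=1$.

Consider $N$ RR disks with parameters $\gamma_i$ and a common $j_m$. Their masses need not be equal. With $y=1-j/j_m$, Eq. (1) gives for the end product

$$\tilde M_0\,t^{3/2}=j_m\sum_iF(\gamma_iy)/\gamma_i . \tag{6}$$

For identical disks, $h$ is thus unchanged and $\epsilon$ is multiplied by $N^2$. In general, (2) yields $t=y\,[1+\frac7{30}\bar\gamma(y-1)+O(\epsilon^2)]$, that is,

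$$h=1-\frac7{30}\bar\gamma\,t+O(\epsilon^2),\qquad \bar\gamma=\frac{\sum\gamma_i^{3/2}}{\sum\gamma_i^{1/2}}. \tag{7}$$

The distribution (6) is never that of an RR disk when $N\ge2$, at any field strength. Indeed, the terms $y^{3/2}$ and $y^{5/2}$ would require both $\sum\gamma_i^{1/2}=\tilde\gamma^{1/2}$ and $\sum\gamma_i^{3/2}=\tilde\gamma^{3/2}$, which is impossible.

### 2.4 Boundary value problem for the final DR disk

In the metric

$$ds^2=e^{2\kappa}(d\rho^2+d\zeta^2)+\rho^2e^{-2\nu}(d\varphi-\omega\,dT)^2-e^{2\nu}dT^2,$$

a particle in the plane $\zeta=0$ without radial motion has specific energy

$$\mathcal E(\rho,j)=\omega j+e^\nu W,\qquad W=\sqrt{1+u^2},\qquad u=je^\nu/\rho .$$

Its angular velocity is $\Omega=\partial_j\mathcal E$, and $e^V:=\mathcal E-\Omega j=e^\nu/W$. We will use

$$a:=\frac{\partial\mathcal E}{\partial\nu}=\frac{e^\nu(1+2u^2)}{W},\qquad a^2-4u^2e^{2\nu}=e^{2V}. \tag{8}$$

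Let $\triangle_n=\partial_\rho^2+\partial_\zeta^2+n\rho^{-1}\partial_\rho$. The field equations and boundary conditions of HNA take the form

$$\triangle_1\nu=\tfrac12\rho^2e^{-4\nu}|\nabla\omega|^2,\qquad \triangle_3\omega=4\nabla\nu\cdot\nabla\omega, \tag{9}$$

$$\rho\,\nu_{,\zeta}=a\frac{dM_0}{d\rho},\qquad \rho^3e^{-4\nu}\omega_{,\zeta}=-4j\frac{dM_0}{d\rho},\qquad \partial_\rho\mathcal E=0. \tag{10}$$

Eq. (10) holds at $\zeta=0^+$ wherever there is matter. The potentials are even in $\zeta$ and vanish at infinity, and $\kappa$ follows by quadrature.

These equations make the functional

$$\frac1{8\pi}\int\Big(|\nabla\nu|^2-\tfrac14\rho^2e^{-4\nu}|\nabla\omega|^2\Big)d^3x+\int\mathcal E\,dM_0$$

stationary under changes of the potentials and of the particle radii. Along a family of solutions its variation is therefore $\int\mathcal E\,\delta(dM_0)+\int\Omega\,\delta j\,dM_0$. Applied to a rescaling of all lengths, this shows that its value is $\int(\mathcal E+\Omega j)dM_0$, the Komar mass. We recover Bardeen's (1970) relations

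$$M=\int(\mathcal E+\Omega j)\,dM_0,\qquad \delta M=\int\mathcal E\,\delta(dM_0)+\int\Omega\,\delta j\,dM_0 . \tag{11}$$

**Fixed domain.** We choose $\rho_0=1$ and put

$$\rho=\sqrt{1+\xi^2}\,\sin\theta,\qquad \zeta=\xi x,\qquad x=\cos\theta .$$

The disk is $\xi=0$ and its rim is $\xi=x=0$. We rescale by

$$\nu=\epsilon U,\qquad \omega=\epsilon^{3/2}w,\qquad dM_0=\epsilon\,p\sin\theta\,d\theta,\qquad j=\epsilon^{1/2}\rho^2\ell ,$$

so that $u^2=\epsilon\rho^2\ell^2e^{2\nu}$. Eq. (5) expresses $\ell$ in terms of $p$:

$$\ell=\frac{m(1-t)h(t)}{1-x^2},\qquad t^{3/2}=\frac1m\int_0^xp\,dx,\qquad m=\int_0^1p\,dx . \tag{12}$$

Let $L_n$ be the Laplacian of $d\xi^2+(1+\xi^2)\,d\Omega_{n-1}^2$ on $[0,\infty)\times S^{n-1}$. This manifold is asymptotically Euclidean and has a smooth boundary. After division by $(1+\xi^2)/(\xi^2+x^2)$, and with gradients taken in this metric, (9) and (10) become

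$$L_3U=\tfrac12\epsilon^2\rho^2e^{-4\nu}|\nabla w|^2,\qquad L_5w=4\epsilon\,\nabla U\cdot\nabla w, \tag{13}$$

$$U_{,\xi}=ap,\qquad w_{,\xi}=-4e^{4\nu}\ell p\qquad(\xi=0), \tag{14}$$

$$aU_{,\theta}+\epsilon\rho^2\ell\,w_{,\theta}=\rho x\,e^{3\nu}\ell^2/W\qquad(\xi=0). \tag{15}$$

The system is regular at $\epsilon=0$. The angular velocity is $\Omega=\epsilon^{1/2}(\epsilon w+e^{3\nu}\ell/W)$.

**Function spaces.** Fix $0<\alpha<1$. All unknowns are axisymmetric and even in $x$. We take

$$U\in C^{3,\alpha}_{1/2},\qquad w\in C^{3,\alpha}_{5/2},\qquad p\in P=\{p\in C^{2,\alpha}(S^2):\ p|_{x=0}=0\}.$$

The subscript $\beta$ means that $i$-th derivatives decay like $\xi^{-\beta-i}$. By a *disk* we mean a solution with $p/x^2>0$, which is an open condition.

For $0<\beta<n-2$, the maximum principle and the Schauder estimates make the Neumann problem for $L_n$ an isomorphism from $C^{3,\alpha}_\beta$ onto $C^{1,\alpha}_{\beta+2}\times C^{2,\alpha}$. The right-hand sides of (13) decay like $\xi^{-5}$, so solutions have the usual behaviour $U=O(\xi^{-1})$, $w=O(\xi^{-3})$. We regard (15) as an equation in the space of $C^{2,\alpha}$ functions that are odd about $\theta=0$ and $\theta=\pi/2$.

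The appendices establish two facts.

- **(A)** Eqs. (12)–(15) define a $C^3$ map of the unknowns and the data between these spaces. It is analytic along analytic families of analytic profiles $h$.
- **(B)** At every smooth disk, its linearization in $(U,w,p)$ is a Fredholm operator of index zero.

We call a disk *nondegenerate* if this operator is invertible. By the implicit function theorem, all nearby data then belong to exactly one nearby disk.

### 2.5 Linearization at the Newtonian limit

For $\epsilon=0$ and $h=1$ the solution is the Maclaurin disk, with $p=3mx^2$, $t=x^2$ and $\ell=m=3\pi/4$. The equations for $w$ decouple. Following Hunter (1963), we expand $\delta p=\sum c_nP_n(x)$ in even Legendre polynomials. On the disk,

$$\delta U=-\frac\pi2\sum g_nc_nP_n,\qquad g_n=P_n(0)^2 .$$

Eq. (15) reads $-U_{,x}=x\ell^2$, and so

$$\delta\ell=\frac13\sum_{n\ge2}g_nc_n\frac{P_n'}{x}. \tag{16}$$

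In (12) we have $\delta m=c_0$, and $\int_0^xP_n\,dx=-(1-x^2)P_n'/[n(n+1)]$ for $n\ge2$. This gives a second expression,

$$\delta\ell=\frac{c_0}3+\frac23\sum_{n\ge2}\frac{c_n}{n(n+1)}\frac{P_n'}x+m\,\delta h .$$

Equating the two, we obtain

$$\sum_{n\ge2}\Big(g_n-\frac2{n(n+1)}\Big)c_nP_n'=x\,(c_0+3m\,\delta h). \tag{17}$$

The $P_n'$ are orthogonal with weight $1-x^2$. The number $n(n+1)g_n$ equals $3/2$ for $n=2$ and $45/16$ for $n=4$. It grows by the factor $(n+1)(n+3)/[n(n+2)]$ at each step, so it never equals $2$.

For $\delta h=0$, Eq. (17) therefore gives $c_n=0$ for $n\ge4$ and $c_0=-c_2/4$. The rim condition $\delta p(0)=0$ gives $c_0=c_2/2$. Hence the kernel is trivial, and by (B) the Maclaurin disk is nondegenerate.

We also need the response to $\delta h=At$. Since $x^2=\frac2{35}P_4'/x+\frac37$, only $n=4$ contributes a non-constant term. With $g_4=9/64$, Eqs. (16) and (17) give

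$$\frac{\delta\ell}{m}=\frac{g_4}{g_4-\frac1{10}}Ax^2+{\rm const}=\frac{45}{13}Ax^2+{\rm const}. \tag{18}$$

### 2.6 Results

**Existence.** Along an analytic family of smooth disks, the linearizations form an analytic family of Fredholm operators of index zero. If the family starts at the Maclaurin disk, the analytic Fredholm theorem shows that its degenerate members are isolated. By (R2) this applies to the RR disks. They are nondegenerate for all $\mu$ outside a discrete set $\mathcal D\subset(0,\mu_0)$.

The data (6) tend to $(0,1)$ when all $\gamma_i\to0$. For $N=2$ they tend to the data of the first disk when $\gamma_2\to0$. The implicit function theorem now gives:

**Result 2.** *Let RR disks with a common $j_m$ collide. The frictionless problem has a locally unique DR solution with positive density in each of the following cases:*

1. *all the disks are sufficiently weakly relativistic;*
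2. *one disk has any $\mu\notin\mathcal D$, and the other has sufficiently small mass.*

*For identical disks the solution is analytic in $\mu$ near $0$, so its post-Newtonian series converges.*

Case 2 includes final disks with ergoregions and with arbitrarily large redshift.

**Rotation curve and friction.** In case 1 we compare the DR disk with the RR disk of the same $\tilde M_0$ and $\tilde J$. By (2) and (3), the latter has

$$\tilde\gamma=\Big(\sum\gamma_i^{1/2}\Big)^2+O(\epsilon^2),$$

and its profile is (7) with $\tilde\gamma$ in place of $\bar\gamma$. The two profiles thus differ by $At+O(\epsilon^2)$, where

$$A=\tfrac7{30}(\tilde\gamma-\bar\gamma).$$

Let $\Delta j(t)=j^{\rm DR}-j^{\rm RR}$, and interpolate by $j_s=j^{\rm RR}+s\Delta j$, $0\le s\le1$, at fixed $\tilde M_0$. Each $j_s$ belongs to a disk near the Maclaurin disk. Its data differ from the RR data by $\delta\epsilon=O(\epsilon^2)$ and $\delta h=sAt+O(\epsilon^2)$.

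The solution is twice differentiable in the data, and $\Omega$ is exactly constant at $s=0$. So (18), together with $t=x^2+O(\epsilon)$, yields

$$\Omega_s(t)=\Omega^{\rm RR}\Big[C(s)+\frac{45}{13}sAt+O(\epsilon^2)\Big], \tag{19}$$

where $C(s)=1+O(\epsilon)$ does not depend on $t$. All post-Newtonian terms common to the two disks have dropped out.

Equality of the angular momenta means $\int\Delta j\,dM_0=0$ exactly, where $dM_0=\frac32\tilde M_0\sqrt t\,dt$. This fixes

$$\Delta j=j_m^{\rm RR}(1-t)\big[A(t-\tfrac37)+O(\epsilon^2)\big].$$

It also removes $C(s)$ from the second relation in (11). Using $\Omega^{\rm RR}j_m^{\rm RR}=\tilde\gamma$ and $\int(1-t)(t-\frac37)^2dM_0=\frac{16}{735}\tilde M_0$, we find

$$M^{\rm DR}-M^{\rm RR}=\int_0^1ds\int\Omega_s\,\Delta j\,dM_0=\tilde M_0\Big[\frac12\cdot\frac{45}{13}\cdot\frac{16}{735}\,A^2\tilde\gamma+O(\epsilon^4)\Big].$$

The total initial mass is $\tilde M_0[1+O(\epsilon)]$, and on the disk $x^2=1-\rho^2/\rho_0^2$.

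**Result 3.** *The DR disk of case 1 satisfies*

$$\frac{\tilde\Omega(\tilde\rho)}{\tilde\Omega(0)}=1-\frac{21}{26}(\tilde\gamma-\bar\gamma)\frac{\tilde\rho^2}{\tilde\rho_0^2}+O(\epsilon^2),\qquad \eta^{\rm F}=\frac2{975}\,\tilde\gamma(\tilde\gamma-\bar\gamma)^2+O(\epsilon^4). \tag{20}$$

*For two identical disks, $\bar\gamma=\mu/2$ and $\tilde\gamma=2\mu$ to leading order, so that*

$$\frac{\tilde\Omega(\tilde\rho)}{\tilde\Omega(0)}=1-\frac{63}{52}\,\mu\,\frac{\tilde\rho^2}{\tilde\rho_0^2}+O(\mu^2),\qquad \eta^{\rm DR}=\eta^{\rm RR}-\frac3{325}\mu^3+O(\mu^4). \tag{21}$$

## 3. Disks surrounded by rings

We now show that a single disk is not the most tightly bound equilibrium with its own distribution of $j$. Throughout, $D_0$ is a smooth nondegenerate disk, possibly the Maclaurin disk. We write $E=(\mathcal E-1)/\epsilon$ and measure $j$ in units of $\epsilon^{1/2}$, so that all formulae are regular at $\epsilon=0$. The energy of the disk particles with angular momentum $j$ is denoted by $E_D(j)$.

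### 3.1 Circular orbits outside the rim

Unstable circular orbits just outside the RR disk are known (Meinel & Kleinwächter 1995; Ansorg 1998). We need a statement about orbits of lower energy that holds for any disk.

Let $S=\lim_{x\to0}p/x^2>0$. The gradients of $U$ and $w$ with respect to $(\xi,x)$ vanish at the rim, so the right-hand sides of (13) vanish there to second order. From (13), its $\xi$-derivative and (14), we obtain at the rim $U_{,\xi\xi}=-U_{,xx}$, $w_{,\xi\xi}=-w_{,xx}$ and

$$U_{,\xi\xi\xi}=-2aS,\qquad w_{,\xi\xi\xi}=8e^{4\nu}\ell S .$$

In the plane outside the disk, $\partial_\rho=(\rho/\xi)\partial_\xi$. The radial force is therefore continuous across the rim, where it vanishes for $j=j_m$. With (8),

$$\partial_\rho E(\rho,j_m)=-\big(a^2-4\epsilon\ell^2e^{4\nu}\big)S\xi+o(\xi)=-e^{2V}S\xi+o(\xi)<0 .$$

At large $\rho$, $E$ tends to zero from below, because the mass is positive. Hence $E(\cdot,j_m)$ has a minimum at some $\rho>1$, and this minimum lies below $E_D(j_m)$. By continuity, every $j$ slightly smaller than $j_m$ has an exterior circular orbit with energy below $E_D(j)$.

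In terms of $v=u/W$, the condition for a circular orbit is the quadratic equation

$$(1+v^2)\nu_{,\rho}+\rho e^{-2\nu}\omega_{,\rho}\,v-v^2/\rho=0 .$$

After rescaling $v$ by $\epsilon^{1/2}$ it is regular at $\epsilon=0$. It never vanishes identically. Its discriminant and leading coefficient are analytic for $\rho>1$ and nonzero for large $\rho$, so their zeros are isolated. Away from these zeros the roots form analytic branches $j(\rho)$, which have only countably many critical values.

We have found orbits for a whole interval of $j$, so one of them avoids all these exceptions. There is thus an interval $I\subset(1,\infty)$ on which a simple root $j_R(\rho)$ satisfies

$$0<j_R<j_m,\qquad j_R'\ne0,\qquad E(\rho,j_R)<E_D(j_R). \tag{22}$$

For the Maclaurin disk, for example,

$$E(\rho,j_m)=-\frac{3m}2\Big[\Big(1-\frac{\rho^2}2\Big)\arcsin\frac1\rho+\frac{\sqrt{\rho^2-1}}2\Big]+\frac{3\pi m}{8\rho^2}.$$

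This is $0$ at the rim and about $-0.22\,m$ at $\rho=2.2$.

### 3.2 Boundary value problem for the ring

Choose a smooth function $\chi\ge0$, $\chi\not\equiv0$, with compact support in $I$. We add a ring with $dM_0=\epsilon q\chi(\rho)\,d\rho$, where $q$ is small. Because the root in (22) is simple, the last equation of (10) determines $j_R$ as a smooth function of $\rho$, $U$, $U_{,\rho}$ and $w_{,\rho}$. The other two equations become

$$\rho\,U_{,\zeta}=q\chi a,\qquad \rho^3e^{-4\nu}w_{,\zeta}=-4q\chi j_R\qquad\text{on }I. \tag{23}$$

Fix a neighbourhood of the disk that does not meet $I$. Outside it, we require the unknowns and the sources to have their Hölder regularity only up to the plane $x=0$ from either side. The normal derivatives are prescribed by (23) on $I$ and vanish on the rest of the plane.

The Schauder theory of the Neumann problem is unchanged, and so is the proof of (B). At $q=0$ an element of the kernel has vanishing normal derivatives on the plane. By elliptic regularity it belongs to the original space, and so it is zero. The implicit function theorem therefore gives a disk with a ring for all small $q$ and all disk data $(\epsilon,h)$ near those of $D_0$.

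For small $q$, the conditions (23) are a small perturbation of Neumann conditions and satisfy the complementing condition. We apply the local estimates of Agmon et al. (1964) to difference quotients in $\rho$ and in the parameters. They show that $j_R$ is smooth near the support of $\chi$, and that it is a $C^2$ function of $(\epsilon,h,q)$ in every $C^k$ norm there.

### 3.3 Conservation equations and efficiency

Let $\Lambda(y)=t^{3/2}$ be the fraction of the disk mass carrying more than $j=j_m(1-y)$. Let $qR(y)$ be the corresponding mass of the ring, divided by the mass of the disk. By (22), $R$ is smooth, vanishes near $y=0$ and equals a constant $R_1$ near $y=1$.

Now let $D$ be a disk whose smooth data $(\epsilon_*,h_*)$ are close to those of $D_0$ in $C^\infty$. Fix the length scale so that $j_m$ agrees with that of $D$. Disk and ring together have the distribution of $D$ if and only if

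$$\epsilon=\frac{\epsilon_*}{(1+qR_1)^2},\qquad \Lambda=\Lambda_*+q\,(R_1\Lambda_*-R). \tag{24}$$

The profile $h$ is recovered by inverting the smooth diffeomorphism $y\mapsto\Lambda^{2/3}$ of $[0,1]$. By Sec. 3.2, $R$ depends differentiably on $(\epsilon,h)$ in every $C^k$ norm. So (24) is a fixed point equation in $\mathbb R\times C^8$ whose right-hand side has derivative $O(q)$. It has a unique nearby solution, which is $C^2$ in $q$, uniformly down to $\epsilon_*=0$.

To first order in $q$, this solution moves mass from the disk to the ring at fixed $j$. The first relation in (11) shows that $(M-M_0)/(\epsilon_*M_0)$ is $C^2$ in $q$, again uniformly. The second relation gives

$$\frac{M(q)-M_D}{\epsilon_*M_0}=\frac qm\int\big[E(\rho,j_R)-E_D(j_R)\big]\chi\,d\rho+O(q^2). \tag{25}$$

The integral is negative by (22).

**Result 4.** *For each $\chi$ there are constants $c,q_0>0$ with the following property. For every disk $D$ close to $D_0$ and every $0<q<q_0$, the Einstein equations have a solution consisting of a disk and a ring of dust, with exactly the same distribution of baryonic mass over $j$ as $D$, and with*

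$$M\le M_D-c\,q\,\epsilon_*M_0 .$$

The result applies to both cases of Result 2. Since $\chi$ is free, the final states form an infinite-dimensional family.

For two identical disks we take $D_0$ to be the Maclaurin disk and fix $q$. The gain in efficiency is then at least a positive multiple of $\mu$. On the other hand, $\eta^{\rm RR}=\frac3{10}\mu+O(\mu^2)$ by Eq. (61) of HN, and $\eta^{\rm F}=O(\mu^3)$ by (21). Hence there is a constant $c'>0$ such that

$$\eta^{\rm disk+ring}>(1+c')\,\eta^{\rm RR}>\eta^{\rm DR} \tag{26}$$

for all sufficiently small $\mu$.

## 4. Discussion

We have shown that the frictionless collision problem is solvable, also for unequal masses, and have determined analytically how its solution departs from rigid rotation. The smallness of $\eta^{\rm F}$ observed by HNA has a simple explanation in weak fields. The two distributions differ only at first post-Newtonian order, and the mass is stationary at rigid rotation. Friction therefore accounts for a fraction $\frac2{65}\mu^2$ of the total loss, to leading order. The efficiencies are collected in Table 1.

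**Table 1.** Efficiencies for collisions of RR disks.

| Initial disks | Final state | Efficiency |
|---|---|---|
| any two | RR disk | at most $23.8\%$ |
| two identical, small $\mu$ | RR disk | $\eta^{\rm RR}=\frac3{10}\mu+O(\mu^2)$ |
| two identical, small $\mu$ | DR disk | $\eta^{\rm RR}-\frac3{325}\mu^3+O(\mu^4)$ |
| two identical, small $\mu$ | disk and ring | more than $(1+c')\eta^{\rm RR}$ for suitable rings |

Eq. (26) shows that $\eta^{\rm RR}$ and $\eta^{\rm DR}$ are upper limits only under the assumption that a single disk forms. The conservation laws alone allow more energy to be released, even in arbitrarily weak fields. In the ring states, matter with the same $j$ is found at two radii, so the one-to-one correspondence of rings assumed by HNA is given up. Like any comparison of equilibria, ours does not decide which state is reached dynamically or whether it is stable.

Several questions remain open. We have no explicit value for the range of $\mu$ in case 1 of Result 2. We have not proved that the family for identical disks extends to $\mu\approx1.95$, nor decided whether its endpoint is exactly that of the RR family. If the numerical solutions of HNA form an analytic family of smooth disks, then Sec. 2.6 shows that all but isolated members are nondegenerate, and Result 4 applies throughout their range.

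## Appendix A. Regularity of the angular momentum

The only term of (12)–(15) whose smoothness is not immediate is $\ell$. We show that the map $(p,h)\mapsto\ell$ has the smoothness claimed in (A) with values in $C^{2,\alpha}$. We show the same for $\ell\sin2\theta$ with values in $C^{3,\alpha}$. Away from the rim and the axis both statements are clear, since $\int p\,dx\in C^{3,\alpha}$.

**Near the rim.** Put $Z=x\partial_x$. Let $\mathcal A$ be the space of functions $f$ with $Z^if\in C^\alpha$ for $0\le i\le3$. Since $Z$ is a derivation, $\mathcal A$ is a Banach algebra on which smooth functions act smoothly.

The function $K=\int_0^xp\,dx\in C^{3,\alpha}$ vanishes at $x=0$ together with its first two derivatives. Taylor's formula gives $K^{(i)}/x^{3-i}\in C^\alpha$ for $i\le3$. So $K/x^3$ is a positive element of $\mathcal A$, depending linearly and boundedly on $p$.

It follows that $t=x^2[K/(mx^3)]^{2/3}$, and that $\ell=m+x^2f$ with $f\in\mathcal A$. The claims follow from

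$$(x^2f)''=(Z+1)(Z+2)f,\qquad (x^3f)'''=(Z+1)(Z+2)(Z+3)f .$$

**Near the axis.** The enclosed mass is $\theta^2f$, where

$$f=\int_0^1p(s\theta)\frac{\sin s\theta}{\theta}\,ds,\qquad \theta f'+2f=p\,\frac{\sin\theta}\theta .$$

So $f$ lies in the Banach algebra of functions with $f,\ \theta f'\in C^{2,\alpha}$. The factor $1-t$ in (12) is the enclosed mass times an analytic function of it. Hence $\ell$ is a smooth function of $f$, $\theta$ and $m$, and lies in the same algebra. This gives $\ell\in C^{2,\alpha}$ and $\theta\ell\in C^{3,\alpha}$.

These steps use at most four derivatives of $h$ and a Hölder modulus. Thus $h\in C^8$ gives a $C^3$ map, and analytic profiles give an analytic map.

## Appendix B. The Fredholm property

We linearize (12)–(15) at a smooth disk and discard three kinds of compact terms.

1. The linearized right-hand sides of (13) gain both a derivative and decay.
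2. Boundary terms containing undifferentiated $\delta U$ gain a derivative.
3. Terms in which $\delta\ell$ is multiplied by a smooth multiple of $\sin2\theta$ gain a derivative, by Appendix A. Since $p$, $U_{,\theta}$ and $w_{,\theta}$ vanish at the rim, this covers $\delta\ell$ in (15) and in the first equation of (14).

Let $\mathcal N_ng$ be the decaying solution of $L_nf=0$ with $f_{,\xi}=g$ at $\xi=0$. After solving the two Neumann problems, we are left with the operator

$$\delta p\mapsto a\,\partial_\theta\mathcal N_3(a\,\delta p)-4\epsilon\rho^2\ell\,\partial_\theta\mathcal N_5\big(e^{4\nu}(\ell\,\delta p+p\,\delta\ell)\big). \tag{27}$$

Let $\psi(\theta)$ be a smooth axisymmetric function. Suppose that $n=3$, or that $n=5$ and $\psi$ is a smooth multiple of $\sin^2\theta$. Since

$$L_5-L_3=\frac{2\xi\,\partial_\xi+2\cot\theta\,\partial_\theta}{1+\xi^2},$$

the expression $L_3(\psi\mathcal N_ng)$ contains at most first derivatives of $\mathcal N_ng$, with smooth coefficients. The function $\psi\mathcal N_ng$ has Neumann data $\psi g$. By the local Schauder estimates, $\psi\mathcal N_ng-\mathcal N_3(\psi g)$ is of class $C^{4,\alpha}$ on the disk whenever $g\in C^{2,\alpha}$.

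Modulo compact operators, we may therefore move the coefficients in (27) inside and replace $\mathcal N_5$ by $\mathcal N_3$. The term with $\rho^2p\,\delta\ell$ is then of the third kind above. By (8), what remains is

$$\delta p\mapsto\partial_\theta\mathcal N_3\big(e^{2V}\delta p\big).$$

Multiplication by $e^{2V}>0$ is an isomorphism of $P$. The operator $\partial_\theta\mathcal N_3$ is an isomorphism from $P$ onto the odd $C^{2,\alpha}$ functions. Indeed, an odd function determines even Dirichlet data in $C^{3,\alpha}$ up to a constant. A nonzero constant changes the Neumann data by a nonzero constant, so the condition $p|_{x=0}=0$ fixes it uniquely.

The linearization is thus an isomorphism plus a compact operator, which proves (B).
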